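\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Kbar}{\overline K}
\newcommand{\one}{\mathbb I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GCP}{\Gamma_{\rm CP}}
\begin{document}
\title{An Area Law for Reservoir Support in Non-Hermitian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A passive realization of non-Hermitian dynamics can require extra loss when each reservoir reaches at most $q$ modes. A recent bound compares this cost with that of two-mode reservoirs, and in one dimension a finite $q$ removes it. We determine the worst-case cost, up to constant factors, for finite-range lattices in every dimension $d\geq2$. The relative excess over the unrestricted passivity threshold scales as $q^{-2/(d-1)}$, uniformly in system size. Membrane reservoirs two cells thick attain this law, whereas cubic reservoirs give only $q^{-2/d}$. A matching witness shows that no choice of supports, however nonlocal, improves the exponent. The witness bounds persist for approximate conditional trajectories under time-dependent Markov controls of unlimited strength. For the cubic-root Su-Schrieffer-Heeger chain, the tolerated infidelity is independent of the chain length.
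\end{abstract}
\maketitle

Engineered dissipation turns a passive lattice into a simulator of non-Hermitian dynamics~\cite{Metelmann2015,Bergholtz2021}. The price is a uniform loss, which reduces the probability of a successful run exponentially in time. With arbitrary reservoirs, the smallest such loss $\GCP$ is set by the numerical range of the target~\cite{McDonald2022,Okuma2022}. Reservoirs that couple to at most $q$ modes need a loss $\Gamma_q\geq\GCP$. How large must $q$ be to bring $\Gamma_q$ close to $\GCP$ on a large lattice, and which modes should share a reservoir?

Mastiukova~\cite{Mastiukova2026} expressed this cost through factor width~\cite{Boman2005,Ringbauer2018} and obtained $\Gamma_q\leq\Gamma_2\leq(q-1)\Gamma_q$. That work saturates the $q=3$ bound in a cubic-root Su-Schrieffer-Heeger (SSH) chain and extends the cost to exactly reproduced trajectories. It also shows that a finite support attains $\GCP$ in one dimension, by banded factorization~\cite{Johnston2024}. These results leave the approach to $\GCP$ in higher dimensions undetermined. Once $q$ exceeds the coordination number, the inequality gives nothing beyond $\GCP\leq\Gamma_q\leq\Gamma_2$. Known approximation bounds for factor-width cones and their duals treat matrices without lattice structure~\cite{Blekherman2022,Song2021,Acevedo2026}. Work on frustration-free fermions~\cite{Ono2025,Bachmann2026} restricts the spatial range of positive terms, not their number of modes. We prove matching upper and lower bounds for all $q$ and $d$, and we remove the requirement of exact trajectories.

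\paragraph{The cost of support in $d$ dimensions.}
Linear losses $L_\mu=\sum_aB_{\mu a}c_a$ on $N$ modes give the one-particle no-jump matrix $K=H-iB^\dagger B/2$. Realizing a target $\Kbar$ with uniform loss $\Gamma$ means $K=\Kbar-i\Gamma\one/2$, so that
\begin{equation}
 B^\dagger B=\Gamma\one+F,\qquad F=i(\Kbar-\Kbar^\dagger).
 \label{eq:target}
\end{equation}
Following Ref.~\cite{Mastiukova2026}, we take $F_{aa}=0$. Then $\GCP=-\lambda_{\min}(F)$, and $\Gamma_q$ is the least $\Gamma$ for which every row of $B$ can have at most $q$ nonzero entries. The modes in a row may be arbitrarily far apart, and the number of rows is free.

Let $\mathcal F_{d,m}$ be the set of all nonzero $F$ on finite subsets of $\mathbb Z^d$, with at most $m$ modes per cell, that couple only cells differing by at most one in each coordinate. Every finite-range lattice has this form after enlarging the cell, and periodic samples have it after folding. Define the worst-case relative excess
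\begin{equation}
 \mathcal E_{d,m}(q)=\sup_{F\in\mathcal F_{d,m}}
 \frac{\Gamma_q-\GCP}{\GCP}.
\end{equation}
Our main result is that, for all $d\geq2$, $m\geq1$, and $q\geq2$,
\begin{equation}
 \boxed{c_d\,q^{-2/(d-1)}\leq\mathcal E_{d,m}(q)\leq C_{d,m}\,q^{-2/(d-1)},}
 \label{eq:main}
\end{equation}
with positive constants that depend only on their subscripts. The excess thus falls as $q^{-2}$ in two dimensions and as $q^{-1}$ in three. Unlike in a chain, no finite $q$ removes it for all targets. Complete proofs are in the Supplemental Material (SM).

\paragraph{Membrane reservoirs.}
The upper bound combines the IMS localization formula~\cite{Cycon1987} with banded factorization. This parallels Baker's shifting method, in which a graph is cut into strips that are then solved exactly~\cite{Baker1994}. Cover the lattice by overlapping tubes along one axis, each $2h-1$ cells wide. Attach to tube $\mathbf u$ a diagonal cosine window $X_{\mathbf u}$, with $\sum_{\mathbf u}X_{\mathbf u}^2=\one$. Then
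\begin{equation}
 \sum_{\mathbf u}X_{\mathbf u}(\GCP\one+F)X_{\mathbf u}=\GCP\one+F',
 \label{eq:ims}
\end{equation}
where each bond of $F'$ is that of $F$ multiplied by a factor between $\cos^{d-1}(\pi/2h)$ and one. Every term on the left is positive and quasi-one-dimensional. Its Cholesky rows occupy two consecutive cross sections of the tube. Weak pair reservoirs supply the remainder $F-F'$. Hence
\begin{equation}
 \Gamma_q\leq\GCP+\frac{(d-1)\pi^2}{8h^2}\,\Gamma_2
 \quad\text{if }q\geq2m(2h-1)^{d-1}.
 \label{eq:upper}
\end{equation}
Since $\Gamma_2\leq3^dm\,\GCP$, the upper half of Eq.~\eqref{eq:main} follows. The number of reservoirs per mode is bounded independently of $q$. For nearest-neighbor bonds on the square lattice, diagonal strips give the sharper estimate
\begin{equation}
 \Gamma_q\leq\GCP\sec\frac{\pi}{2q-1}.
 \label{eq:square}
\end{equation}
Twelve-mode reservoirs therefore come within 1\% of the unrestricted threshold there, for arbitrary amplitudes, fluxes, and disorder.

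A reservoir must also be wide. If each is confined to a cube of side $w$, a loop enclosing flux $\pi$ forces a relative excess of at least $\pi^2/32w^2$ (SM). Filling such cubes uses $q=mw^d$ modes and achieves only $q^{-2/d}$. Guaranteeing an excess $\varepsilon$ thus takes a diameter of order $\varepsilon^{-1/2}$ and a support of order $\varepsilon^{-(d-1)/2}$. Membranes meet both requirements at once, with a support that grows as the area set by their diameter.

\paragraph{Lattices that require large reservoirs.}
The lower bound must exclude all supports, including scattered ones. Call a Hermitian $Q$ a $q$-witness if $x^\dagger Qx\geq0$ whenever $x$ has at most $q$ nonzero entries~\cite{Boman2005,Ringbauer2018}. If $\Tr Q>0$, Eq.~\eqref{eq:target} implies
\begin{equation}
 \Gamma_q\geq\Gamma_Q\equiv-\Tr(QF)/\Tr Q.
 \label{eq:witness}
\end{equation}
Restricted-isometry matrices are known to give strong witnesses for dense problems~\cite{Blekherman2022}. A dense problem on $n$ modes has $n^2$ couplings, however, and a box of side $L$ has room for only $L^d$. Direct embedding therefore stops at $n\sim L^{d/2}$. Equation~\eqref{eq:main} needs $n\sim L^{d-1}$.

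We reach this size with an uncertainty relation, related to those for many random bases~\cite{Hayden2004,Fawzi2013}. Arrange $n=L^{d-1}$ modes in a $(d-1)$-dimensional array. Take $k$ random unitaries $W_j$, each a product of $d-1$ operations that mix modes only along parallel lines. Here $k$ is large but independent of $L$. With diagonal random signs $D_j$, define
\begin{equation}
 \Omega=\sum_{j=1}^kW_j^\dagger D_jW_j,\qquad X=\one-\Omega/6.
\end{equation}
The uncertainty relation gives $\|\Omega\|\leq0.06k$. The matrix $X$ behaves like a state that violates it, since $\Tr(X\Omega)/\Tr X\to-k/6$. Yet $X$ is nonnegative on every combination of a small fraction of the basis vectors, drawn from all stages of the $k$ circuits together.

A history-state construction~\cite{Kitaev2002,Kempe2006} converts these circuits into a positive loss matrix with a fixed number of layers. The matrix $X$ becomes a witness against it. We then replace each mode by a wire of length $8L$ along the remaining axis, so that wires meet wherever their modes were coupled. Copying the witness along the wires preserves its support condition, and the violation decreases only by a factor of order $L^2$. The resulting target has one mode per cell, at most three bonds per mode, and
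\begin{equation}
 \GCP\leq1,\qquad\Gamma_q\geq1+cL^{-2}
 \quad\text{for }q\leq c'L^{d-1},
 \label{eq:lower}
\end{equation}
with $c,c'>0$ depending only on $d$. This gives the lower half of Eq.~\eqref{eq:main}.

\paragraph{Approximate trajectories.}
Reference~\cite{Mastiukova2026} treats exact trajectories and small errors in the generator. Fast controls can follow a trajectory closely while their generator is far from $\Kbar$, which escapes both statements. Let $V(s)$ be generated by any time-dependent Hamiltonian and any time-dependent $q$-mode losses. Suppose its conditional fidelity with $T(s)=e^{-i\Kbar s}$ is at least $1-\varrho^2$ for every input and all $0\leq s\leq\tau$. Take a $q$-witness with $\Tr Q=1$, a number $\Theta\geq N\|Q\|$, and $\xi=3\varrho\Theta$. We prove that every input obeys
\begin{equation}
 \frac{\|V(\tau)\psi\|^2}{\|T(\tau)\psi\|^2}\leq\frac32e^{-\Gamma_*\tau},
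 \qquad
 \Gamma_*=\frac{\Gamma_Q-2\xi\|\Kbar\|}{1+2\xi},
 \label{eq:robust}
\end{equation}
provided $\xi\leq1/4$ and $\Gamma_*\geq0$. Neither the strength nor the bandwidth of the controls enters.

The tuned periodic SSH chain of Ref.~\cite{Mastiukova2026} has $\Gamma_3=S$ and $\Gamma_2=2S$, where $S$ is the sum of its two SSH hoppings. For pair reservoirs, Eq.~\eqref{eq:robust} gives
\begin{equation}
 \Gamma_*=2S\,\frac{1-15\varrho}{1+30\varrho}.
 \label{eq:ssh}
\end{equation}
The three-mode device keeps a strictly smaller loss rate at every infidelity below $1/3600$, for any chain length. For the targets of Eq.~\eqref{eq:lower}, half of the certified excess survives when $\varrho$ is at most a small constant times $q^{-3/(d-1)}$.

\paragraph{Scope of the bounds.}
The exponent in Eq.~\eqref{eq:main} is sharp, but the constants are not. In particular, our $c_d$ is extremely small. The extremal targets come from a probabilistic argument and depend on $q$. Translation-invariant targets with a fixed unit cell obey the upper bound and may converge faster. All statements assume Markovian linear loss in a fixed mode basis. Within that setting, the support needed to approach unrestricted passivity follows an area law, and membrane reservoirs attain it.

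\paragraph{Data availability.}
The results are analytic. No data or code were produced.

\clearpage
\onecolumngrid
\begin{center}
{\large\bfseries Supplemental Material for\\ ``An Area Law for Reservoir Support in Non-Hermitian Lattices''}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

The first two sections fix conventions and prove the upper bound. The next three prove the lower bound, and the last treats approximate trajectories. Unmarked norms are Euclidean or operator norms, and $\|\cdot\|_1$ is the trace norm.

\section{Support cones and witnesses}

Let $\mathcal C_q$ be the convex cone of matrices $B^\dagger B$ whose rows $b_\mu$ have at most $q$ nonzero entries. A $q$-witness satisfies $\Tr(QB^\dagger B)=\sum_\mu b_\mu Qb_\mu^\dagger\geq0$ on this cone, which gives Eq.~\eqref{eq:witness}. Its diagonal is nonnegative, and conjugation by a real diagonal matrix gives another $q$-witness.

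We use the established pair criterion~\cite{Boman2005,Ringbauer2018} in the form stated in Ref.~\cite{Mastiukova2026}. For Hermitian $F$ with zero diagonal,
\begin{equation}
 \Gamma_2=\lambda_{\max}(|F|),
 \label{S:pair}
\end{equation}
where $|F|$ is the entrywise modulus. The minimum is attained with one row per bond and at most one onsite row per mode. A nonzero $F$ is traceless, so $\GCP>0$. Positivity of the $2\times2$ minors of $\GCP\one+F$ gives $|F_{ab}|\leq\GCP$. If each mode has at most $z$ bonds, then
\begin{equation}
 \Gamma_2\leq z\,\GCP,\qquad\text{with }z<3^dm\text{ on }\mathcal F_{d,m}.
 \label{S:degree}
\end{equation}

We also use Cholesky elimination, as in the banded and chordal results of Refs.~\cite{Agler1988,Johnston2024}. If $M\succeq0$ and $M_{aa}>0$, then $M-Me_ae_a^\dagger M/M_{aa}$ is positive semidefinite with zero $a$th row. The subtracted term is one reservoir with the support of the $a$th row of $M$. It changes only entries within that support. A zero pivot has a zero row and is skipped.

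\section{Reservoirs that attain the area law}

\subsection{General lattices}

\paragraph{Theorem S1 (upper bound).}
Let $F\in\mathcal F_{d,m}$ and let $h\geq1$ be an integer. The loss
\begin{equation}
 \Gamma=\GCP+\left[1-\cos^{d-1}\frac{\pi}{2h}\right]\Gamma_2
 \label{S:upper}
\end{equation}
is attained by at most $2^{d-1}N$ reservoirs, each within a box of $(2h-1)^{d-1}\times2$ cells, together with bond and onsite reservoirs. Consequently, for all $q\geq2$,
\begin{equation}
 \Gamma_q-\GCP\leq12(d-1)(2m/q)^{2/(d-1)}\,\Gamma_2.
 \label{S:upperq}
\end{equation}

\paragraph{Proof.}
For integers $u,j$, put $\chi_u(j)=\cos[\pi(j-uh)/2h]$ if $|j-uh|<h$, and $\chi_u(j)=0$ otherwise. For $uh\leq j\leq(u+1)h$, only $\chi_u$ and $\chi_{u+1}$ can be nonzero. They equal the cosine and sine of $\pi(j-uh)/2h$. Therefore
\begin{equation}
 \sum_u\chi_u(j)^2=1,\qquad\sum_u\chi_u(j)\chi_u(j+1)=\cos\frac{\pi}{2h}.
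\end{equation}
For $\mathbf u\in\mathbb Z^{d-1}$, let $X_{\mathbf u}$ multiply the modes of cell $x$ by $\prod_{i<d}\chi_{u_i}(x_i)$. Equation~\eqref{eq:ims} then holds with $F'_{ab}=\cos^{n_{ab}}(\pi/2h)F_{ab}$. Here $n_{ab}\leq d-1$ counts the coordinates $i<d$ in which the cells of $a$ and $b$ differ.

Each term of Eq.~\eqref{eq:ims} is positive semidefinite, is supported in a tube, and couples only equal or adjacent slices of constant $x_d$. Eliminate its modes in order of increasing $x_d$. A pivot row is supported in its own slice and the next, and the update preserves this property for later pivots. Each tube yields at most one row per mode, and each mode lies in at most $2^{d-1}$ tubes.

Entrywise, $|F-F'|\leq[1-\cos^{d-1}(\pi/2h)]\,|F|$. Equation~\eqref{S:pair} and monotonicity of the Perron root show that the remaining shift in Eq.~\eqref{S:upper} realizes $F-F'$ with bond and onsite rows.

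The inequality $1-\cos^{d-1}x\leq(d-1)x^2/2$ now gives Eq.~\eqref{eq:upper}. For $q\geq2m$, choose the largest admissible $h$. Then $(q/2m)^{1/(d-1)}<2h+1\leq3h$, and Eq.~\eqref{S:upperq} follows from $9\pi^2/8<12$. For $q<2m$ it follows from $\Gamma_q\leq\Gamma_2$. \hfill$\square$

Equations~\eqref{S:degree} and \eqref{S:upperq} prove the upper half of Eq.~\eqref{eq:main}.

\subsection{The nearest-neighbor square lattice}

Let $F$ have one mode per site of a finite subset of $\mathbb Z^2$ and only nearest-neighbor bonds. Put $p=q-1$ and
\begin{equation}
 \chi(j)=\sqrt{\frac2{2p+1}}\sin\frac{\pi j}{2p+1}\quad(1\leq j\leq2p),
\end{equation}
with $\chi=0$ elsewhere. Then $\sum_j\chi(j)^2=1$ and $\sum_j\chi(j)\chi(j+1)=\cos[\pi/(2q-1)]$. Use the windows $\chi(x_1+x_2-u)$ for all integers $u$. Every bond changes $x_1+x_2$ by one, so the left side of Eq.~\eqref{eq:ims} equals $\GCP\one+\cos[\pi/(2q-1)]F$. Equation~\eqref{eq:square} follows if each strip contributes an element of $\mathcal C_q$.

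Translate a strip to $0\leq x_1+x_2\leq2p-1$ and eliminate columns in order of increasing $x_1-x_2$. Each column has $p$ sites, labeled by $i=\lfloor(x_1+x_2)/2\rfloor$. Site $i$ of an even column has bonds only to sites $i-1$ and $i$ of the next. Eliminate it in order of increasing $i$. By induction, the pivot row lies on sites $i,\ldots,p-1$ of this column and $0,\ldots,i$ of the next, which is $p+1=q$ sites. Site $i$ of an odd column has forward bonds only to $i$ and $i+1$, and decreasing order gives the same count. This proves Eq.~\eqref{eq:square}.

\subsection{Reservoirs confined to a cube}

Suppose each reservoir must fit in an axis-parallel cube of $w^d$ cells, $w\geq2$. Theorem S1 with $h=\lceil w/2\rceil$ gives a relative excess $O(w^{-2})$.

For the converse, place one mode on each of the $4w$ boundary sites of the square $\{0,\ldots,w\}^2$. Set $F_{ab}=-1$ on all bonds of this loop except one, where $F_{ab}=1$. Then $\GCP=2\cos(\pi/4w)$. Let $Q_{ab}$ be the product of $-F$ along the shorter arc from $a$ to $b$, with $Q_{aa}=1$ and $Q_{ab}=0$ for antipodal sites. A cube misses one horizontal and one vertical side of the square. It therefore meets the loop within an arc of $2w-2$ bonds, on which $Q$ is the outer product of a sign vector with itself. Thus $0\leq\Tr[Q(\Gamma\one+F)]=4w(\Gamma-2)$, and
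\begin{equation}
 \Gamma/\GCP\geq\sec(\pi/4w)\geq1+\pi^2/32w^2.
\end{equation}

\section{Uncertainty relations from line operations}

\subsection{Nets and spreading unitaries}

Write $[L]=\{1,\ldots,L\}$. ``With high probability'' means with probability tending to one as $L\to\infty$, all other parameters being fixed. We use three standard facts~\cite{Vershynin2018}.

(a) The unit sphere of a complex $p$-dimensional space has a $1/4$-net of at most $81^p$ points. The norm of a matrix $Y$ between two such spaces is at most twice the maximum of $|x'^\dagger Yx|$ over their nets. For Hermitian $Y$ it is at most twice the maximum of $|x^\dagger Yx|$ over one net.

(b) An $n$-element set has at most $(e/\epsilon)^{\epsilon n}$ subsets of size $\lfloor\epsilon n\rfloor$. If each subset labels a space of dimension at most $\epsilon n$, the nets together contain at most $e^{ng(\epsilon)}$ points, where
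\begin{equation}
 g(\epsilon)=\epsilon\ln(81e/\epsilon)\to0\quad\text{as }\epsilon\to0.
\end{equation}

(c) For independent uniform signs $\sigma_a$ and real $c_a$, Hoeffding's inequality gives $\Pr(|\sum\sigma_ac_a|>\lambda)\leq2\exp(-\lambda^2/2\sum c_a^2)$. For complex $c_a$, treating real and imaginary parts separately gives $4\exp(-\lambda^2/4\sum|c_a|^2)$.

An $n\times n$ unitary is \emph{$(\epsilon,\eta)$-spreading} if every submatrix with at most $\epsilon n$ rows and at most $\epsilon n$ columns has norm at most $\eta$. We always take $0<\epsilon,\eta<1$. The property survives taking adjoints and decreasing $\epsilon$.

It is well known that Haar unitaries are spreading~\cite{Lyubarskii2010,Bandeira2015}. Indeed, a Haar $Z\in U(L)$ and fixed unit vectors satisfy $\Pr(|x'^\dagger Zx|>\eta/2)=(1-\eta^2/4)^{L-1}$. By (a) and (b), $Z$ is $(\epsilon,\eta)$-spreading with high probability whenever $g(\epsilon)<\eta^2/8$.

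\subsection{Spreading with a fixed number of layers}

Define random unitaries on $(\mathbb C^L)^{\otimes r}$ by $W^{(0)}=1$ and
\begin{equation}
 W^{(r)}=(\one\otimes Z_r)\,\Sigma_r\,(W^{(r-1)}\otimes\one_L).
 \label{S:W}
\end{equation}
Here $Z_r\in U(L)$ is Haar distributed, $\Sigma_r$ is a diagonal matrix of $L^r$ uniform signs, and all choices are independent. Call a unitary a \emph{line operation} if it connects only labels in $[L]^r$ that agree outside one fixed coordinate. Unrolling Eq.~\eqref{S:W} writes $W^{(r)}$ as a product of $r$ line operations.

The next proof separates large from small coordinates, as in Ref.~\cite{Krahmer2011}. Its count of heavy lines is similar in spirit to the constructions of spread subspaces in Refs.~\cite{Guruswami2010,Indyk2010}.

\paragraph{Lemma S2 (pairwise spreading).}
For every $r\geq0$ and $\eta$ there is $\epsilon_r(\eta)\in(0,1)$ such that, for independent copies $W,W'$ of $W^{(r)}$, the product $W'W^\dagger$ is $(\epsilon_r(\eta),\eta)$-spreading with high probability.

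\paragraph{Proof.}
For $r=0$ the condition is empty for any $\epsilon<1$. For $r\geq1$, put $n=L^r$ and $\theta=\eta/10$, and write
\begin{equation}
 W'W^\dagger=(\one\otimes Z')\,\mathcal Y\,(\one\otimes Z^\dagger),\qquad
 \mathcal Y=\Sigma'(Y\otimes\one_L)\Sigma,
\end{equation}
where $Y$ is the corresponding product at level $r-1$. By induction and the Haar estimate, there is $\alpha\in(0,1)$ such that $Y$, $Z$, and $Z'$ are all $(\alpha,\theta)$-spreading with high probability. Fix such $Y,Z,Z'$. Set $\beta=\alpha^2/2$ and choose $\epsilon\leq\beta$ with $g(\epsilon)<\theta^2\beta/8$.

Let $x$ be a unit vector with at most $\epsilon n$ nonzero entries, and let $u=(\one\otimes Z^\dagger)x$. Split $u=u_\sharp+u_\flat$, where $u_\sharp$ keeps the entries with $|u_a|^2>1/(\beta n)$. There are at most $\beta n$ such entries. The supports of $x$ and $u_\sharp$ therefore have a union of size at most $\alpha^2n$. Call a line $\{a'\}\times[L]$, $a'\in[L]^{r-1}$, heavy if it contains more than $\alpha L$ points of this union. At most $\alpha L^{r-1}$ lines are heavy. On any other line, the spreading of $Z$ bounds the norm of $u_\sharp$ by $\theta$ times the norm of $x$ on that line. Hence
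\begin{equation}
 u_\sharp=u_{\rm h}+u_{\rm l},\qquad\|u_{\rm l}\|\leq\theta,\qquad\|u_{\rm h}\|\leq1,
\end{equation}
with $u_{\rm h}$ supported on the heavy lines. For a second such vector $x'$, decompose $u'=(\one\otimes Z'^\dagger)x'$ in the same way. None of these decompositions depends on $\Sigma$ or $\Sigma'$.

The sign matrices preserve supports. The spreading of $Y$ thus gives $|u_{\rm h}'^\dagger\mathcal Yu_{\rm h}|\leq\theta$, and so $|u_\sharp'^\dagger\mathcal Yu_\sharp|\leq3\theta$. The full matrix element is
\begin{equation}
 x'^\dagger W'W^\dagger x=u_\sharp'^\dagger\mathcal Yu_\sharp+u'^\dagger\mathcal Yu_\flat+u_\flat'^\dagger\mathcal Yu_\sharp.
\end{equation}
Given $\Sigma'$, the second term is a signed sum over $\Sigma$ with $\sum|c_a|^2\leq\max_a|(u_\flat)_a|^2\leq1/(\beta n)$. The same holds for the third term with $\Sigma$ and $\Sigma'$ exchanged. By (c), each exceeds $\theta$ in modulus with probability at most $4e^{-\theta^2\beta n/4}$.

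There are at most $e^{2ng(\epsilon)}$ pairs of net points. With high probability, all of them satisfy $|x'^\dagger W'W^\dagger x|\leq5\theta$. Fact (a) bounds every admissible submatrix by $10\theta=\eta$. \hfill$\square$

\subsection{Random signs in many bases}

\paragraph{Lemma S3 (concentration).}
Let $W_1,\ldots,W_k$ be fixed $n\times n$ unitaries such that $W_iW_j^\dagger$ is $(\epsilon,\eta)$-spreading for all $i\ne j$. Let $\Omega=\sum_jW_j^\dagger D_jW_j$, where the $D_j$ are independent diagonal matrices of uniform signs. For every fixed unit vector $y$ and every $\lambda>0$,
\begin{equation}
 \Pr\left(|y^\dagger\Omega y|>1+k\eta+\lambda\right)\leq2e^{-\lambda^2\epsilon n/2k}.
 \label{S:conc}
\end{equation}

\paragraph{Proof.}
Write $y^\dagger\Omega y=\sum_{j,a}\sigma_{ja}p_{ja}$ with $p_{ja}=|(W_jy)_a|^2$, so that $\sum_ap_{ja}=1$. For each $j$, at most $\epsilon n$ indices have $p_{ja}>1/(\epsilon n)$. Stack the corresponding rows of all the $W_j$ into a matrix $R$. The diagonal blocks of $RR^\dagger$ are identities, and its other blocks have norm at most $\eta$. The large $p_{ja}$ therefore sum to $\|Ry\|^2\leq1+k\eta$. The remaining ones satisfy $\sum p_{ja}^2\leq k/(\epsilon n)$, and (c) applies. \hfill$\square$

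\section{A layered loss matrix with a constant support gap}

\paragraph{Proposition S4 (layered witness).}
Fix $r\geq1$. There are positive constants $\nu,\kappa,b,C_1,L_0$, depending only on $r$, with the following property. For every $L\geq L_0$ and $n=L^r$, there are Hermitian matrices $A$ and $Q_1$, indexed by $(t,a)\in\{0,\ldots,\nu-1\}\times[L]^r$, such that:

(i) $A$ is block tridiagonal in $t$, and its blocks $A_{tt}$ are diagonal. Each block $A_{t,t-1}$ connects only labels that agree outside one coordinate $s(t)$.

(ii) $b\one\preceq A\preceq C_1\one$.

(iii) $Q_1$ is a $q$-witness for every $q\leq\kappa\nu n$, and
\begin{equation}
 \|Q_1\|\leq C_1,\qquad\nu n/2\leq\Tr Q_1\leq2\nu n,\qquad\Tr(Q_1A)\leq-n/20.
\end{equation}

\paragraph{Proof.}
\emph{Constants and layers.} Choose, in this order,
\begin{equation}
 \epsilon_0=\epsilon_r(1/100),\qquad k=\lceil10^5/\epsilon_0\rceil,\qquad
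 \epsilon_1=\epsilon_r(1/k),\qquad\nu=(2k-1)r+1,
\end{equation}
and then $\kappa\in(0,1)$ with $\nu g(\kappa)<\epsilon_1/2k$. Draw $k$ independent copies $W_j$ of $W^{(r)}$. By Lemma S2, with high probability every $W_iW_j^\dagger$ with $i\ne j$ is both $(\epsilon_0,1/100)$-spreading and $(\epsilon_1,1/k)$-spreading. Fix such a draw.

Starting from $\Phi_0=\one$, apply the $r$ line operations of $W_1$, undo them, apply those of $W_2$, and continue until $W_k$ is reached. This defines unitaries $\Phi_t=U_t\Phi_{t-1}$, $1\leq t<\nu$, with each $U_t$ a line operation. At $t_j=(2j-1)r$ we have $\Phi_{t_j}=W_j$. Stack the $\Phi_t$ into a $\nu n\times n$ matrix $\Phi$, so that $\Phi^\dagger\Phi=\nu\one$. Only now draw the signs $D_j$.

\emph{Three properties of $\Omega$.} First use Eq.~\eqref{S:conc} with $\eta=1/100$ and $\lambda=k/100$. The failure probability is at most $2e^{-5n}$ per vector, and $81<e^5$. A net of the whole sphere gives, with high probability,
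\begin{equation}
 \|\Omega\|\leq2(1+k/50)\leq0.06k.
 \label{S:Onorm}
\end{equation}

Next consider the spaces $\{\Phi^\dagger x:\operatorname{supp}x\subseteq I\}$, where $I$ ranges over sets of $\lfloor\kappa\nu n\rfloor$ indices. They do not depend on the $D_j$. By (b), their nets contain at most $e^{\nu ng(\kappa)}$ points. Equation~\eqref{S:conc} with $\eta=1/k$ and $\lambda=1$ has failure probability $2e^{-\epsilon_1n/2k}$. Our choice of $\kappa$ therefore gives, with high probability, $|y^\dagger\Omega y|\leq3$ at all these points. By (a),
\begin{equation}
 |y^\dagger\Omega y|\leq6\|y\|^2\qquad\text{whenever }y=\Phi^\dagger x\text{ and }|\operatorname{supp}x|\leq\kappa\nu n.
 \label{S:Osparse}
\end{equation}

Finally, $\Tr\Omega$ has mean zero and variance $kn$, while
\begin{equation}
 \Tr\Omega^2=kn+2\sum_{i<j}\sum_{a,a'}\sigma_{ia}\sigma_{ja'}|(W_iW_j^\dagger)_{aa'}|^2.
\end{equation}
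The sign products in this sum are uncorrelated, so its variance is at most $2k^2n$. Chebyshev's inequality gives, with high probability,
\begin{equation}
 |\Tr\Omega|\leq n^{3/4},\qquad|\Tr\Omega^2-kn|\leq n^{3/4}.
 \label{S:Otrace}
\end{equation}
For large $L$, fix signs for which Eqs.~\eqref{S:Onorm}, \eqref{S:Osparse}, and \eqref{S:Otrace} all hold.

\emph{The loss matrix.} Define the history-state matrix~\cite{Kitaev2002} by
\begin{equation}
 \psi^\dagger\Delta_0\psi=\sum_{t=1}^{\nu-1}\|\psi_t-U_t\psi_{t-1}\|^2.
\end{equation}
The substitution $\psi_t=\Phi_t\phi_t$ turns it into $n$ copies of the Laplacian of a $\nu$-site path. Thus $\|\Delta_0\|\leq4$, its kernel is the range of $\Phi$, and its gap is $4\sin^2(\pi/2\nu)\geq4/\nu^2$.

Let $P$ be diagonal, equal to $(D_j+\one/10)/k$ on layer $t_j$ and zero on the other layers. Then $\|P\|\leq1$, and Eq.~\eqref{S:Onorm} gives
\begin{equation}
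 \Phi^\dagger P\Phi=\Omega/k+\one/10\succeq\one/25.
\end{equation}
Set $b=1/(50\nu)$, $\Lambda=\nu^2(1+b+1/b)/4$, and $A=\Lambda\Delta_0+P$. Property (i) holds by construction.

For (ii) we argue as in the projection lemma of Ref.~\cite{Kempe2006}. Let the components of $\psi$ in $\ker\Delta_0$ and its orthogonal complement have norms $x_0$ and $x_1$. On the kernel, the quadratic form of $P$ is at least $2b$ times the squared norm. Hence
\begin{equation}
 \psi^\dagger A\psi\geq2bx_0^2-2x_0x_1-x_1^2+(1+b+1/b)x_1^2\geq b(x_0^2+x_1^2).
\end{equation}
Also $\|A\|\leq4\Lambda+1$.

\emph{The witness.} Put $X=\one-\Omega/6$ and $Q_1=\Phi X\Phi^\dagger$. Equation~\eqref{S:Osparse} is the required witness property. We have $\|Q_1\|\leq\nu(1+k)$, so we may take $C_1=\max\{4\Lambda+1,\nu(1+k)\}$. Equation~\eqref{S:Otrace} gives $\Tr Q_1=\nu n+o(n)$. Since $\Delta_0\Phi=0$, it also gives
\begin{equation}
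 \Tr(Q_1A)=\Tr\left[\left(\one-\frac\Omega6\right)\left(\frac\Omega k+\frac\one{10}\right)\right]
 =\frac n{10}-\frac n6+o(n)=-\frac n{15}+o(n).
\end{equation}
This proves (iii) for large $L$. \hfill$\square$

\section{Embedding in a finite-range lattice}

Representing a variable by a chain and a coupling by a crossing is familiar from minor embedding~\cite{Choi2011}. Here we must also show that the embedded matrix stays positive at a coupling strength of order $1/L$. Take $r=d-1$, the matrices of Proposition S4, and $\ell=8L$.

\subsection{Wires and contacts}

Write the sites of $\mathbb Z^d$ as $(x_\perp,z)$ with $x_\perp\in\mathbb Z^r$. For $1\leq t<\nu$ and $0\leq\zeta<4L$, define
\begin{equation}
 \omega(4Lt+\zeta)=f(\zeta)\,e_{s(t)},\qquad
 f(\zeta)=\begin{cases}\zeta,&0\leq\zeta\leq L,\\2L-\zeta,&L\leq\zeta\leq3L,\\\zeta-4L,&3L\leq\zeta<4L,\end{cases}
\end{equation}
and set $\omega(z)=0$ at all other heights. The vector $\omega(z)$ changes by at most one unit per step.

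The wire of index $i=(t,a)$ has sites $p=0,\ldots,\ell-1$, at height $z=4Lt+p$ and transverse position
\begin{equation}
 x_\perp=\begin{cases}2a+\omega(z),&t\text{ even},\\2a+e_1-\omega(z),&t\text{ odd}.\end{cases}
\end{equation}
Consecutive sites differ by at most one in each coordinate. Distinct wires are disjoint for the following reasons. Within a layer they are transverse translates of one another. Distinct layers of equal parity occupy disjoint heights. At equal height, layers of opposite parity have first coordinates of opposite parity.

Suppose $A$ couples an index $i$ to an index $i'$ across layers $t-1$ and $t$. Let $a$ be the label in the odd layer and $a'$ the label in the even layer, and put $s=s(t)$. At the height
\begin{equation}
 z=4Lt+2L-a_s+a'_s
 \label{S:contact}
\end{equation}
we have $\omega(z)=a-a'$, so the two wires are separated by exactly $e_1$. Let $p_{ii'}$ and $p_{i'i}$ be the positions of this contact on wires $i$ and $i'$, and put $p_{ii}=0$. Each site has at most one contact with another wire. Define $\widetilde A$ on the $N=\ell\nu n$ sites by
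\begin{equation}
 \psi^\dagger\widetilde A\psi=\sum_{i,i'}A_{ii'}\,\overline{\psi_i(p_{ii'})}\,\psi_{i'}(p_{i'i}).
\end{equation}
Let $\Delta$ be the direct sum of the path Laplacians of the wires, and set
\begin{equation}
 M=\Delta+\frac\gamma\ell\widetilde A,\qquad
 \gamma=\frac1{C_2+C_2^2/b},\qquad C_2=3C_1.
 \label{S:M}
\end{equation}

\subsection{Positivity of the embedded matrix}

\paragraph{Lemma S5 (positivity).}
The matrix in Eq.~\eqref{S:M} is positive semidefinite, and its diagonal entries lie in $[1,2]$.

\paragraph{Proof.}
Expand in eigenvectors of the path Laplacian,
\begin{equation}
 \psi_i(p)=\sum_{j=0}^{\ell-1}y_i^{(j)}\phi_j(p),\qquad
 \phi_j(p)=\cos\frac{\pi j(p+1/2)}\ell.
\end{equation}
For $j\geq1$, the vector $\phi_j$ has squared norm $\ell/2$ and eigenvalue $4\sin^2(\pi j/2\ell)\geq4j^2/\ell^2$. Put $y_*=\sum_{j\geq1}\|y^{(j)}\|$. The Cauchy-Schwarz inequality and $\sum j^{-2}<2$ give
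\begin{equation}
 \psi^\dagger\Delta\psi\geq\frac2\ell\sum_{j\geq1}j^2\|y^{(j)}\|^2\geq\frac{y_*^2}\ell.
 \label{S:kinetic}
\end{equation}

The coupling form is $\sum_{j,j'}y^{(j)\dagger}A^{jj'}y^{(j')}$, where $A^{jj'}_{ii'}=A_{ii'}\phi_j(p_{ii'})\phi_{j'}(p_{i'i})$ and $A^{00}=A$. By Eq.~\eqref{S:contact}, within one block of $A$ each contact position is a function of the row index plus a function of the column index. Write both cosines as averages of two exponentials. Each block of $A^{jj'}$ becomes an average of four copies of the corresponding block of $A$, multiplied on the left and right by diagonal unitaries. Its norm is thus at most $C_1$, and block tridiagonality gives $\|A^{jj'}\|\leq C_2$. Using $A\succeq b\one$,
\begin{equation}
 \psi^\dagger\widetilde A\psi\geq b\|y^{(0)}\|^2-2C_2\|y^{(0)}\|y_*-C_2y_*^2\geq-y_*^2/\gamma.
\end{equation}
With Eq.~\eqref{S:kinetic}, this proves $M\succeq0$. The diagonal of $\Delta$ is one at the wire ends and two elsewhere. The only other diagonal terms are $\gamma A_{ii}/\ell\in[0,1]$, located at $p=0$. \hfill$\square$

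\subsection{The support gap}

\paragraph{Theorem S6 (lower bound).}
For every $d\geq2$ and $L\geq L_0$ there is $F\in\mathcal F_{d,1}$, with at most three bonds per mode, such that $\GCP\leq1$ and
\begin{equation}
 \Gamma_q\geq1+\delta_L,\qquad\delta_L=\frac\gamma{80\nu\ell^2},
 \qquad\text{for all }q\leq\kappa\nu L^{d-1}.
\end{equation}

\paragraph{Proof.}
Let $\mathcal D$ be the diagonal part of $M$, and set $F=\mathcal D^{-1/2}M\mathcal D^{-1/2}-\one$. This matrix has zero diagonal and the stated bonds. Lemma S5 gives $\GCP\leq1$.

Define the copying map by $(\mathcal Jy)_i(p)=y_i$. It satisfies
\begin{equation}
 \Delta\mathcal J=0,\qquad\mathcal J^\dagger\widetilde A\mathcal J=A,\qquad\mathcal J^\dagger\mathcal J=\ell\one.
\end{equation}
The map $\mathcal J^\dagger$ sums along wires, so it cannot increase the number of nonzero entries of a vector. Therefore
\begin{equation}
 Q=\mathcal D^{1/2}\mathcal JQ_1\mathcal J^\dagger\mathcal D^{1/2}
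 \label{S:Q}
\end{equation}
is a $q$-witness for all $q\leq\kappa\nu n$. The diagonal of $Q_1$ is nonnegative and $\one\preceq\mathcal D\preceq2\one$. Proposition S4 then gives
\begin{equation}
 \frac{\ell\nu n}2\leq\Tr Q\leq4\ell\nu n,\qquad
 \Tr[Q(\one+F)]=\frac\gamma\ell\Tr(Q_1A)\leq-\frac{\gamma n}{20\ell}.
 \label{S:Qtrace}
\end{equation}
Hence $\Gamma_Q\geq1+\delta_L$, and Eq.~\eqref{eq:witness} completes the proof. \hfill$\square$

Given $q\geq2$, take $L=\max\{\lceil L_0\rceil,\lceil(q/\kappa\nu)^{1/(d-1)}\rceil\}$. This is at most $q^{1/(d-1)}$ times a constant depending on $d$. Since $\mathcal F_{d,1}\subseteq\mathcal F_{d,m}$, we obtain $\mathcal E_{d,m}(q)\geq\delta_L\geq c_dq^{-2/(d-1)}$. The proof of Eq.~\eqref{eq:main} is complete. Any $\Kbar=H_0-iF/2$ with Hermitian $H_0$ is a target with this cost.

\section{Approximate conditional trajectories}

\subsection{A bound for arbitrary Markov controls}

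\paragraph{Theorem S7 (approximate trajectories).}
Let $i\dot V=[H(s)-iM(s)/2]V$ and $V(0)=\one$, with piecewise continuous $H(s)=H(s)^\dagger$ and $M(s)\in\mathcal C_q$. Suppose that
\begin{equation}
 \frac{|\langle T(s)\psi,V(s)\psi\rangle|^2}{\|T(s)\psi\|^2\|V(s)\psi\|^2}\geq1-\varrho^2
 \qquad\text{for all }\psi\ne0\text{ and }0\leq s\leq\tau.
 \label{S:fid}
\end{equation}
Let $Q$ be a $q$-witness with $\Tr Q=1$ and $N\|Q\|\leq\Theta$. If $\xi=3\varrho\Theta\leq1/4$ and $\Gamma_Q\geq2\xi\|\Kbar\|$, then Eq.~\eqref{eq:robust} holds.

\paragraph{Proof.}
Since $\Theta\geq\Tr Q=1$, we have $\varrho\leq1/12$. Put $G=VT^{-1}$. Equation~\eqref{S:fid} says that $\min_{c\in\mathbb C}\|cG\phi-\phi\|\leq\varrho$ for every unit vector $\phi$.

At each time a single $c$ works for all $\phi$, by the minimax theorem of Asplund and Pt\'ak~\cite{Asplund1971}. We recall the argument. The function $\Tr[\rho(cG-\one)^\dagger(cG-\one)]$ is convex and coercive in $c$ and linear in the density matrix $\rho$, so it has a saddle point. There, with $E=cG-\one$, the matrix $\rho$ lies in the top eigenspace of $E^\dagger E$, and $\Tr(\rho G^\dagger E)=0$. Convexity of the numerical range gives a unit vector $\phi$ in that eigenspace with $\langle G\phi,E\phi\rangle=0$. Then $c$ is also optimal for this $\phi$, and $\|E\|=\|E\phi\|\leq\varrho$. In particular $c\ne0$. With $a=1/c$,
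\begin{equation}
 G=a(\one+E),\qquad G^\dagger G=|a|^2(\one+E'),\qquad\|E\|\leq\varrho,\quad\|E'\|\leq2.1\varrho.
\end{equation}
No regularity of $a(s)$ will be needed.

Shift the witness to $Q'=Q+\xi\one/N$. Since $3(1-\varrho)^2\geq2.1$,
\begin{equation}
 (\one+E)Q'(\one+E)^\dagger\succeq Q+\left[3(1-\varrho)^2-2.1\right]\frac{\varrho\Theta}N\one\succeq Q.
 \label{S:absorb}
\end{equation}
Moreover, $\Tr Q'=1+\xi$ and $\|Q'\|_1\|E'\|\leq(1.25\Theta)(2.1\varrho)\leq\xi$. The function $\mathcal N(s)=\Tr(Q'G^\dagger G)$ therefore satisfies
\begin{equation}
 |a|^2\leq\mathcal N\leq(1+2\xi)|a|^2,\qquad\mathcal N(0)=1+\xi.
\end{equation}

From $\dot G=-i(H-iM/2)G+iG\Kbar$ we find
\begin{equation}
 \dot{\mathcal N}=-\Tr(GQ'G^\dagger M)+i\Tr\left[Q'(G^\dagger G\Kbar-\Kbar^\dagger G^\dagger G)\right].
\end{equation}
The control Hamiltonian has canceled. By Eq.~\eqref{S:absorb} and $M\succeq0$, the first term is at most $-|a|^2\Tr(QM)\leq0$, whatever the strength of $M$. Since $\Tr(Q'F)=-\Gamma_Q$, the second is at most $-|a|^2(\Gamma_Q-2\xi\|\Kbar\|)$. Thus $\dot{\mathcal N}\leq-\Gamma_*\mathcal N$, and $|a(\tau)|^2\leq(1+\xi)e^{-\Gamma_*\tau}$. Finally, $\|V\psi\|\leq|a|(1+\varrho)\|T\psi\|$ and $(1+\xi)(1+\varrho)^2\leq3/2$. \hfill$\square$

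\subsection{The root chain and the extremal lattices}

At its tuned point, the chain of Ref.~\cite{Mastiukova2026} has the Bloch matrix
\begin{equation}
 \Kbar(p)=\begin{pmatrix}0&0&h_p^*\\h_p&0&0\\0&iS&0\end{pmatrix},\qquad
 h_p=J_1+J_2e^{ip},\quad S=J_1+J_2,
\end{equation}
with $J_1,J_2>0$, so $\|\Kbar\|=S$. On a ring of at least two cells, each mode has at most four bonds, and each row of $|F|$ sums to $2S$. The pair witness of that reference is $Q_{aa}=1/N$ and $Q_{ab}=-F_{ab}/(N|F_{ab}|)$ on bonds, with all other entries zero. It has $\Gamma_Q=2S$ and $N\|Q\|\leq5$. Taking $\Theta=5$ gives Eq.~\eqref{eq:ssh}, and this rate exceeds $\Gamma_3=S$ for $\varrho<1/60$.

For the lattices of Theorem S6, take $\Kbar=-iF/2$. Three bonds per mode and $|F_{ab}|\leq1$ give $\|\Kbar\|\leq3/2$. Equations~\eqref{S:Q} and \eqref{S:Qtrace} give $N\|Q\|/\Tr Q\leq4C_1\ell$, which we use as $\Theta$. If $\xi\leq\delta_L/12$, then, because $\delta_L\leq1$,
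\begin{equation}
 \Gamma_*\geq\frac{1+\delta_L-3\xi}{1+2\xi}\geq1+\frac{\delta_L}2.
\end{equation}
This condition reads $\varrho\leq\delta_L/(144C_1\ell)$. The right side is a constant times $L^{-3}$, which is of order $q^{-3/(d-1)}$ for the choice of $L$ above.

\end{document}
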